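\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:connected}}
\newtheorem*{thmB}{Theorem~\ref{thm:main1}}
\newtheorem*{thmC}{Theorem~\ref{thm:main2}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tn}[1]{\|#1\|_T}
\newcommand{\an}[1]{\|#1\|_A^{\alpha}}
\newcommand{\DM}{\Delta_M^{\alpha}}

\begin{document}

\title[Twisted Alexander norms and the Thurston norm]{A short proof that twisted Alexander norms bound the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
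\keywords{Thurston norm, twisted Alexander norm, Seifert matrix}

\begin{abstract}
Friedl and Kim proved that the twisted Alexander norms of a 3-manifold with empty or toroidal boundary and first Betti number at least two bound the Thurston norm from below, with equality on fibered cones. We give a short proof of both statements, for every finite-dimensional representation over every field. The triangle inequality reduces the problem to one connected surface. For such a surface, an exact sequence and a dimension count express the twisted multivariable Alexander polynomial as a determinant of Seifert type.
\end{abstract}

\maketitle

\section{Introduction}

Consider a 3-manifold $M$, by which we always mean a compact, connected, oriented one. For a surface $S$ with components $S_i$ put $\chi_-(S)=\sum_i\max\{0,-\chi(S_i)\}$. The \emph{Thurston norm} of a class $\phi\in H^1(M;\Z)$ is
\[
\tn{\phi}=\min\{\chi_-(S)\mid S\subset M\text{ is a surface dual to }\phi\}.
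\]
By \cite{Th86} this function extends to a seminorm on $H^1(M;\R)$ with a polyhedral unit ball.

The model for homological lower bounds on $\tn{-}$ is Seifert's theorem \cite{Se35} that the Alexander polynomial of a knot of genus $g$ has degree at most $2g$. McMullen \cite{Mc02} used the multivariable Alexander polynomial to define a seminorm on $H^1(M;\R)$. He showed that it is at most $\tn{-}$ if $b_1(M)>1$ and $\partial M$ is empty or toroidal. Turaev \cite{Tu02a} extended this to polynomials twisted by abelian representations. Friedl and Kim \cite{FK08} treated an arbitrary representation $\alpha\colon\pi_1(M)\to\GL(k,\F)$ over a field $\F$. It determines a \emph{twisted Alexander polynomial} $\DM$ and a \emph{twisted Alexander norm} $\an{-}$, which we recall in Sections \ref{sec:invariants} and \ref{sec:norm}.

Our purpose is to simplify the proof of the two main theorems of \cite{FK08}. The starting point is that $\an{-}$ visibly satisfies the triangle inequality. We can therefore take the components of a norm-minimizing surface one at a time, and we only need the following statement.

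\begin{thmA}
Suppose that $b_1(M)>1$ and that $\partial M$ is empty or toroidal. Let $\alpha\colon\pi_1(M)\to\GL(k,\F)$ be a representation, and let $\Sigma\subset M$ be a connected nonseparating surface with dual class $\phi$.
\begin{enumerate}
\item If $\DM\ne0$, then $\an{\phi}\le-k\chi(\Sigma)$.
\item If $\Sigma$ is a fiber of a fibration $M\to S^1$, then $\DM\neq0$ and $\an{\phi}=-k\chi(\Sigma)$.
\end{enumerate}
\end{thmA}

We prove this by showing that a nonzero $\DM$ equals $\det(A-tB)$, up to a factor of degree zero in $t$, for two square matrices $A,B$ of size $-k\chi(\Sigma)$. The theorems of Friedl and Kim \cite[Theorems 3.1 and 3.2]{FK08} then take a paragraph each.

\begin{thmB}[\textbf{Main Theorem 1}]
Suppose that $b_1(M)>1$ and that $\partial M$ is empty or toroidal. Then every representation $\alpha\colon\pi_1(M)\to\GL(k,\F)$ and every $\phi\in H^1(M;\R)$ satisfy
\[
\tn{\phi}\ge\tfrac1k\an{\phi}.
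\]
\end{thmB}

Call $\phi\in H^1(M;\Z)$ \emph{fibered} if it is induced by a fiber bundle $M\to S^1$. Thurston \cite{Th86} showed that such a class lies in the cone $C(\phi)$ over an open top-dimensional face of the unit ball of $\tn{-}$. (If $\tn{-}$ vanishes identically, read $C(\phi)=H^1(M;\R)$.) All we use about $C(\phi)$ is that it is an open convex set containing $\phi$ on which $\tn{-}$ is linear.

\begin{thmC}[\textbf{Main Theorem 2}]
With $M$ and $\alpha$ as in Theorem \ref{thm:main1}, let $\phi\in H^1(M;\Z)$ be fibered. Then
\[
\tn{\xi}=\tfrac1k\an{\xi}\qquad\text{for every }\xi\in C(\phi).
\]
\end{thmC}

The manifolds $S^1\times D^2$ and $S^1\times S^2$, which are excluded in \cite{FK08}, are already ruled out by $b_1(M)>1$.

The proof in \cite{FK08} has two halves. One is the bound of \cite{FK06} in terms of three one-variable polynomials. The other relates these polynomials to $\DM$, using Reidemeister torsion and a computation of the orders of the remaining twisted homology modules. Friedl and Harvey \cite{FH07} gave a second proof of Theorem \ref{thm:main1}, which also rests on a one-variable bound and on the identification of $\DM$ with a torsion. Friedl \cite{Fr14} shortened the first half by computing the torsion in a cell structure built around a weighted surface with connected complement. Combining his argument with the second half gives the shortest earlier proof that we know of. For closed fibered manifolds and complex representations, Kielak and Sun \cite{KS21} gave another proof using agrarian invariants. The argument below needs no Reidemeister torsion, no specialization of $\DM$ to one-variable polynomials, no weighted surfaces and no special cell structure.

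Several of its ingredients are borrowed. The presentation $A-tB$ goes back to Seifert, and twisted versions of it appear in \cite{Ha05,Tu02b,FK06}. Reading the Alexander norm as a degree over the quotient field of $\F[\ker\phi]$ is an idea of Harvey \cite[Proposition 5.12]{Ha05}, also used in \cite{FH07}. The closest earlier argument is Turaev's \cite{Tu02b}, for coefficient systems of rank one, and we show that the zeroth twisted homology of $\Sigma$ vanishes as he does in \cite[Lemma 2.3]{Tu02b}. The convexity argument for Theorem \ref{thm:main2} is standard. What we add is the reduction to a connected surface and a count showing that its second twisted homology vanishes. In rank one this follows from the vanishing of the zeroth homology. In higher rank a separate argument is needed, since a representation with no coinvariants can have nonzero invariants.

\medskip
\noindent\textbf{Outline of the paper:} Section \ref{sec:invariants} recalls the definition of $\DM$. Section \ref{sec:bounds} defines the twisted Alexander norm and deduces the main theorems from Theorem \ref{thm:connected}, which is proved in Section \ref{sec:connected}.

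\medskip
\noindent\textbf{Notations and conventions:} Surfaces in $M$ are compact, oriented and properly embedded. The class dual to a surface sends a loop to its algebraic intersection number with the surface. We write $\pi=\pi_1(M)$, and $F$ for $H_1(M;\Z)$ modulo torsion, written multiplicatively. The projection $\pi\to F$ is denoted by $\psi$. Classes in $H^1(M;\R)$ are viewed as homomorphisms on $\pi$ or on $F$. The symbol $\doteq$ means equality up to a unit.

\section{Twisted Alexander polynomials}\label{sec:invariants}

\subsection{Orders of modules}
Let $R$ be a Noetherian unique factorization domain, and let $E$ be an $R$-module with a presentation
\[
R^r\xrightarrow{\ P\ }R^s\to E\to0.
\]
The \emph{order} $\ord_R(E)$ is the greatest common divisor of the $s\times s$ minors of $P$. It is $0$ if $r<s$ and $1$ if $s=0$. Up to a unit it depends only on $E$ (see \cite[Chapter 3]{Hi02}). It is nonzero exactly when $P$ has rank $s$, that is, when $E$ is a torsion module.

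Orders are unchanged by localization. Indeed, $P$ also presents the localized module, and a greatest common divisor in $R$ remains one in any localization of $R$ inside its quotient field.

\subsection{Twisted Alexander invariants}
Given $\alpha\colon\pi\to\GL(k,\F)$, put $\Lambda=\F[F]$ and let $\pi$ act on $\Lambda^k$ by
\[
g\cdot v=\psi(g)\,\alpha(g)\,v.
\]
Let $\widetilde M$ be the universal cover of $M$. We write $H_*(M;\Lambda^k)$ for the homology of
\[
C_*(M;\Lambda^k)=C_*(\widetilde M)\otimes_{\Z[\pi]}\Lambda^k,
\]
where the tensor product is formed with the relations $g\sigma\otimes gv=\sigma\otimes v$.

\begin{defn}[\cite{KL99,FK08}]
The \emph{twisted Alexander polynomial} of $(M,\alpha)$ is $\DM=\ord_\Lambda H_1(M;\Lambda^k)$.
\end{defn}

Apart from exact sequences and homotopy invariance, we use three standard facts about a local system $V$ of $k$-dimensional vector spaces on a finite connected complex $X$.
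\begin{enumerate}
\item[(a)] $H_0(X;V)$ and $H^0(X;V)$ are the coinvariants and the invariants of $\pi_1(X)$ acting on the fiber of $V$.
\item[(b)] $\sum_i(-1)^i\dim H_i(X;V)=k\chi(X)$.
\item[(c)] (Poincar\'e--Lefschetz duality.) If $X$ is a 3-manifold, $Y\subset\partial X$ is a compact subsurface, possibly empty, and $Y'$ is the closure of $\partial X\setminus Y$, then $H_3(X,Y;V)\cong H^0(X,Y';V)$.
\end{enumerate}

\section{Twisted Alexander norms and the Thurston norm}\label{sec:bounds}

\subsection{The twisted Alexander norm}\label{sec:norm}
If $\DM=0$, the norm $\an{-}$ is zero by definition. Otherwise write $\DM=\sum_{f\in F}c_ff$ and, for $\phi\in H^1(M;\R)$, put
\[
\an{\phi}=\max\{\phi(f)-\phi(f')\mid c_f\ne0,\ c_{f'}\ne0\}.
\]
This does not change when $\DM$ is multiplied by a unit of $\Lambda$. It is the maximum of a finite set of linear forms closed under change of sign, so it is a seminorm.

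\subsection{Lower bounds and fibered classes}

\begin{theorem}[\textbf{Main Theorem 1}]\label{thm:main1}
Suppose that $b_1(M)>1$ and that $\partial M$ is empty or toroidal. Then every representation $\alpha\colon\pi\to\GL(k,\F)$ and every $\phi\in H^1(M;\R)$ satisfy $\tn{\phi}\ge\frac1k\an{\phi}$.
\end{theorem}

\begin{theorem}[\textbf{Main Theorem 2}]\label{thm:main2}
With $M$ and $\alpha$ as in Theorem \ref{thm:main1}, let $\phi\in H^1(M;\Z)$ be fibered. Then $\tn{\xi}=\frac1k\an{\xi}$ for every $\xi\in C(\phi)$.
\end{theorem}

Both follow from the next theorem, whose proof we defer to Section \ref{sec:connected}.

\begin{theorem}\label{thm:connected}
With $M$ and $\alpha$ as in Theorem \ref{thm:main1}, let $\Sigma\subset M$ be a connected nonseparating surface with dual class $\phi$.
\begin{enumerate}
\item If $\DM\ne0$, then $\an{\phi}\le-k\chi(\Sigma)$.
\item If $\Sigma$ is a fiber of a fibration $M\to S^1$, then $\DM\ne0$ and $\an{\phi}=-k\chi(\Sigma)$.
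\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We may assume that $\DM\ne0$. Both sides are homogeneous and continuous, so we may also assume that $\phi$ is integral. Choose a surface $S$ dual to $\phi$ with $\chi_-(S)=\tn{\phi}$, and let $\phi_i$ be dual to its component $S_i$. Then $\an{\phi_i}\le k\chi_-(S_i)$ for every $i$: if $S_i$ separates $M$ then $\phi_i=0$, and otherwise Theorem \ref{thm:connected}(1) applies. Since $\phi=\sum_i\phi_i$,
\[
\an{\phi}\le\sum_i\an{\phi_i}\le k\sum_i\chi_-(S_i)=k\tn{\phi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The function $D=k\tn{-}-\an{-}$ is nonnegative by Theorem \ref{thm:main1}. Write $\phi=d\phi_0$ with $d\ge1$ and $\phi_0$ primitive. Lifting the fibration to the $d$-fold cover of $S^1$ gives a fibration with a connected fiber $\Sigma$ dual to $\phi_0$. By Theorem \ref{thm:connected}(2) we have $-k\chi(\Sigma)=\an{\phi_0}\ge0$. Hence $k\tn{\phi_0}\le k\chi_-(\Sigma)=\an{\phi_0}$, and so $D(\phi)=0$. On $C(\phi)$ the function $D$ is concave, being linear minus convex. Given $\xi\in C(\phi)$, openness lets us write $\phi=s\xi+(1-s)\xi'$ with $\xi'\in C(\phi)$ and $0<s<1$. Then
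\[
0=D(\phi)\ge sD(\xi)+(1-s)D(\xi')\ge sD(\xi)\ge0.\qedhere
\]
\end{proof}

\section{The twisted Alexander polynomial and connected surfaces}\label{sec:connected}

We now prove Theorem \ref{thm:connected}. Fix $M$, $\alpha$, $\Sigma$ and $\phi$ as in its statement, and let $N$ be the connected 3-manifold obtained by cutting $M$ along $\Sigma$.

\subsection{A Seifert presentation}
Since $\Sigma$ is connected and nonseparating, there is $\mu\in\pi$ with $\phi(\mu)=1$. Put $t=\psi(\mu)$ and $F_0=\ker(\phi\colon F\to\Z)$, so that $\Lambda=\F[F_0][t^{\pm1}]$. Let $K$ be the quotient field of $\F[F_0]$, and put
\[
R=K[t^{\pm1}],\qquad V=K^k.
\]
For a nonzero element of $R$, let $\deg$ be the difference between the largest and the smallest exponent of $t$. Multiplication by a unit of $R$ does not change it. The ring $R$ is a localization of $\Lambda$, and localization preserves homology and orders. Moreover, the exponent of $t$ in a monomial $f\in F$ is $\phi(f)$. Therefore
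\begin{equation}\label{eq:degree}
\DM\doteq\ord_RH_1(M;R^k)\ \text{ in }R,\qquad\text{and}\qquad\an{\phi}=\deg\DM\ \text{ if }\DM\ne0.
\end{equation}

Triangulate $M$ with $\Sigma$ as a subcomplex, and let $G=\ker(\phi\colon\pi\to\Z)$. The infinite cyclic cover $\widetilde M/G$ is a chain of copies of $N$. We identify $N$ with one of them, and we name the two copies of the surface in $\partial N$ so that they are $\Sigma$ and its translate $\mu\Sigma$. The group $G$ preserves the subspace $V$ of $R^k=V\otimes_KR$. So for a subcomplex $X\subset N$ with preimage $\widetilde X\subset\widetilde M$ we can form
\[
C_*(X;V)=C_*(\widetilde X)\otimes_{\Z[G]}V.
\]
This is the chain complex of $X$ with coefficients in a local system of $k$-dimensional $K$-vector spaces. We write $h_i(X)=\dim_KH_i(X;V)$.

Define $K$-linear chain maps $a,b\colon C_*(\Sigma;V)\to C_*(N;V)$ by
\[
a(\sigma\otimes v)=\sigma\otimes v,\qquad b(\sigma\otimes v)=\mu\sigma\otimes\alpha(\mu)v.
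\]
The map $b$ is well defined because $\alpha(\mu)v=t^{-1}(\mu\cdot v)$ and $\mu$ normalizes $G$. It is an isomorphism onto the subcomplex $C_*(\mu\Sigma;V)$. Let $A,B\colon H_1(\Sigma;V)\to H_1(N;V)$ be the maps induced by $a$ and $b$.

\begin{lemma}\label{lem:sequence}
With tensor products taken over $K$, there is an exact sequence of $R$-modules
\begin{multline*}
H_1(\Sigma;V)\otimes R\xrightarrow{\,A-tB\,}H_1(N;V)\otimes R\to H_1(M;R^k)\\
\to H_0(\Sigma;V)\otimes R\to H_0(N;V)\otimes R.
\end{multline*}
\end{lemma}

\begin{proof}
The complex $C_*(N;V)\otimes R=C_*(\widetilde N)\otimes_{\Z[G]}R^k$ has one summand $R^k$ for each simplex of $N$. The natural map to $C_*(M;R^k)$ takes this summand isomorphically to the summand of the image simplex in $M$. The only identifications made by $N\to M$ are between simplices of $\Sigma$ and their translates in $\mu\Sigma$, and in $C_*(M;R^k)$ we have
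\[
\sigma\otimes v=\mu\sigma\otimes(\mu\cdot v)=t\,\big(\mu\sigma\otimes\alpha(\mu)v\big).
\]
Hence the sequence
\[
0\to C_*(\Sigma;V)\otimes R\xrightarrow{\,a-tb\,}C_*(N;V)\otimes R\to C_*(M;R^k)\to0
\]
is exact. Now pass to homology, using that $R$ is free over $K$.
\end{proof}

\subsection{The size of the presentation}

\begin{lemma}\label{lem:vanishing}
We have $h_0(N)=h_3(N)=0$ and $h_2(N)\ge2h_2(\Sigma)$.
\end{lemma}

\begin{proof}
The untwisted Mayer--Vietoris sequence
\[
H_1(N;\Z)\to H_1(M;\Z)\xrightarrow{\ \phi\ }H_0(\Sigma;\Z)=\Z
\]
shows that $\pi_1(N)$ maps onto $F_0$, which has rank $b_1(M)-1>0$. Pick $g$ in the image of $\pi_1(N)\to G$ with $x=\psi(g)\ne1$. Then $x\in K$ is transcendental over $\F$, and $g$ acts on $V$ as $x\alpha(g)$. The determinant $\det(x\alpha(g)-\id)$ is a polynomial in $x$ over $\F$ with constant term $\pm1$, so it is nonzero. Thus $g-1$ is invertible on $V$, and (a) gives $H_0(N;V)=0$ and $H^0(N;V)=0$.

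Let $Y$ be either the empty set or $\Sigma\sqcup\mu\Sigma$. By (c),
\[
H_3(N,Y;V)\cong H^0(N,Y';V)\subset H^0(N;V)=0.
\]
The first choice of $Y$ gives $h_3(N)=0$. The second shows that $H_2(\Sigma;V)\oplus H_2(\mu\Sigma;V)$ injects into $H_2(N;V)$, and $b$ identifies the two summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
Put $n=-k\chi(\Sigma)$.

(1) Suppose that $\DM\ne0$, so that $H_1(M;R^k)$ is a torsion module by \eqref{eq:degree}. By Lemmas \ref{lem:sequence} and \ref{lem:vanishing} it maps onto the free module $H_0(\Sigma;V)\otimes R$. Hence $h_0(\Sigma)=0$, and $A-tB$ presents $H_1(M;R^k)$ with $h_1(N)$ generators and $h_1(\Sigma)$ relations. As the module is torsion,
\[
h_1(N)\le h_1(\Sigma).
\]
Since $\chi(M)=\frac12\chi(\partial M)=0$, we have $\chi(N)=\chi(M)+\chi(\Sigma)=\chi(\Sigma)$. So (b) and Lemma \ref{lem:vanishing} give
\[
h_1(N)=n+h_2(N),\qquad h_1(\Sigma)=n+h_2(\Sigma).
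\]
Together with the inequality of Lemma \ref{lem:vanishing}, this yields
\[
2h_2(\Sigma)\le h_2(N)\le h_2(\Sigma).
\]
Therefore $h_2(\Sigma)=h_2(N)=0$. After a choice of bases, $A$ and $B$ are thus $n\times n$ matrices over $K$, and
\begin{equation}\label{eq:det}
\DM\doteq\det(A-tB)=\det A+\dots+(-t)^n\det B\qquad\text{in }R.
\end{equation}
By \eqref{eq:degree} we conclude that $\an{\phi}\le n$, with equality if and only if $A$ and $B$ are both invertible.

(2) If $\Sigma$ is a fiber, then $N$ is a product with ends $\Sigma$ and $\mu\Sigma$, so $a$ and $b$ induce isomorphisms in homology. In particular $A$ and $B$ are invertible and $h_0(\Sigma)=h_0(N)=0$. By Lemma \ref{lem:sequence} the module $H_1(M;R^k)$ has order $\det(A-tB)\ne0$. So $\DM\ne0$ by \eqref{eq:degree}, and the proof of (1) gives $\an{\phi}=n$.
\end{proof}

\begin{remark}
The hypothesis $b_1(M)>1$ enters only in Lemma \ref{lem:vanishing}. For a knot exterior with the trivial one-dimensional representation that lemma fails, and $A$ and $B$ are a Seifert matrix and its transpose, of size $1-\chi(\Sigma)$. The criterion for equality after \eqref{eq:det} parallels the description of sharp torsion bounds by twisted homology products; see Agol and Dunfield \cite{AD15}.
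\end{remark}

\begin{thebibliography}{Tu02b}

\bibitem[AD15]{AD15} I. Agol and N. M. Dunfield, \emph{Certifying the Thurston norm via $\mathrm{SL}(2,\mathbb C)$-twisted homology}, arXiv:1501.02136.

\bibitem[Fr14]{Fr14} S. Friedl, \emph{Twisted Reidemeister torsion, the Thurston norm and fibered manifolds}, Geom. Dedicata 172 (2014), 135--145.

\bibitem[FH07]{FH07} S. Friedl and S. Harvey, \emph{Non-commutative multivariable Reidemeister torsion and the Thurston norm}, Algebr. Geom. Topol. 7 (2007), 755--777.

\bibitem[FK06]{FK06} S. Friedl and T. Kim, \emph{The Thurston norm, fibered manifolds and twisted Alexander polynomials}, Topology 45 (2006), 929--953.

\bibitem[FK08]{FK08} S. Friedl and T. Kim, \emph{Twisted Alexander norms give lower bounds on the Thurston norm}, Trans. Amer. Math. Soc. 360 (2008), 4597--4618.

\bibitem[Ha05]{Ha05} S. Harvey, \emph{Higher-order polynomial invariants of 3-manifolds giving lower bounds for the Thurston norm}, Topology 44 (2005), 895--945.

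\bibitem[Hi02]{Hi02} J. Hillman, \emph{Algebraic invariants of links}, Series on Knots and Everything 32, World Scientific, 2002.

\bibitem[KS21]{KS21} D. Kielak and B. Sun, \emph{Agrarian and $\ell^2$-Betti numbers of locally indicable groups, with a twist}, arXiv:2112.07394.

\bibitem[KL99]{KL99} P. Kirk and C. Livingston, \emph{Twisted Alexander invariants, Reidemeister torsion, and Casson--Gordon invariants}, Topology 38 (1999), 635--661.

\bibitem[Mc02]{Mc02} C. T. McMullen, \emph{The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 153--171.

\bibitem[Se35]{Se35} H. Seifert, \emph{\"Uber das Geschlecht von Knoten}, Math. Ann. 110 (1935), 571--592.

\bibitem[Th86]{Th86} W. P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem[Tu02a]{Tu02a} V. Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

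\bibitem[Tu02b]{Tu02b} V. Turaev, \emph{A homological estimate for the Thurston norm}, arXiv:math/0207267.

\end{thebibliography}

\end{document}
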